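# Long-lived localization of an impurity interacting with randomly placed bosons in a tilted lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single mobile particle coupled to hard-core bosons in a lattice with tilt $F$ is considered. Simulations have suggested that it localizes at large tilt if the bosons start from random positions. We prove that it does so for times longer than any power of $F$. The result holds for every fixed nonzero interaction and every filling between 0 and 1, uniformly in the chain length. Up to errors that vanish as $F\to\infty$, the impurity stays exponentially localized, the bosons keep their initial pattern, and the two remain unentangled. The Hamiltonian has no disorder, and dipole-conserving rearrangements of the bosons appear already at order $F^{-4}$. We show that the impurity itself detunes such processes at every order.

## I. Introduction

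It has been understood since the work of Landau and Pekar [1] that a particle and the medium around it must be treated together. Atoms frozen at random positions can localize another species [2], and conserved binary variables can play the role of disorder in a clean Hamiltonian [3]. Once the scatterers can move, however, this localization is generally expected to be lost [4].

The question has been studied numerically for an impurity in an Anderson insulator [5–7], where apparent localization turned out to be a transient [7]. Nicácio Falcão and Zakrzewski [8] replaced the disorder by a tilt. At large tilt they found Kronig–Penney-like spreading when the bath starts in a density wave, and localization when it starts from random positions. The latter finding rests on chains of 60 sites followed for $10^3$ tunneling times. A non-Hermitian variant has since been simulated [9].

Existing theorems do not settle the matter. Stark localization has been proved for a fixed number of interacting particles [10]. Recent dynamical bounds also require a fixed particle number [11]. Prethermalization theory [12] gives long-lived conservation of the dipole moment, but does not control dipole-conserving motion [13]. Localization to all orders without quenched disorder was obtained by De Roeck and Huveneers, near the atomic limit and at high temperature [14]. Results beyond the atomic limit [15], or for a particle coupled to oscillators [16], use quenched disorder with a continuous distribution.

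Our aim is to prove the localization reported in Ref. [8], for arbitrarily long chains at finite density and up to times $F^N$ with $N$ arbitrary. The impurity hopping is not assumed small compared with the interaction. The only randomness is the binary initial pattern, which is itself dynamical.

Section II gives the model and the theorem. Section III treats short times, when the bath is effectively frozen. Section IV states the nonresonance property supplied by positional disorder, and Section V uses it to reach long times. Section VI concludes. The one-particle estimates are proved in the Appendix.

## II. The model and methods

We take the model of Ref. [8] on the sites $x=-L,\dots,L$ with open ends, setting the tunneling amplitude and $\hbar$ to one:

$$
H=H_d+K+U\sum_x|x\rangle\langle x|\otimes\hat n_{d,x},\qquad
H_d=\sum_x(\hat d_x^\dagger\hat d_{x+1}+\mathrm{H.c.})+F\sum_x x\,\hat n_{d,x}. \tag{1}
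$$

Here $\hat d_x$ are hard-core bosons, $|x\rangle$ is the impurity position, and $K=\sum_x(|x\rangle\langle x+1|+\mathrm{H.c.})$.

The impurity starts at the origin. The bath starts in a Fock state $|\eta\rangle$, where the $\eta_x\in\{0,1\}$ are independent with mean $\rho$. We write

$$
\Phi(t)=e^{-iHt}\,|0\rangle\otimes|\eta\rangle,\qquad |\eta(t)\rangle=e^{-iH_dt}|\eta\rangle .
$$

The impurity and bath densities in $\Phi(t)$ are $n_{c,x}(t)$ and $n_{d,x}(t)$, and $\mathbb E$ is the average over $\eta$. Positive constants $C,c$ may change from line to line. They never depend on $F$, $\eta$, or the sizes of the chain and its subintervals.

**Theorem.** *Fix $U\ne0$ and $0<\rho<1$. For every integer $N\ge1$ there are $\beta>0$ and $F_0$ such that the following holds for all $F\ge F_0$ and $L\ge(\ln F)^2$, with $\varepsilon=\exp[-(\ln F)^\beta]$.*

*(a) There is a normalized impurity wave function $\varphi_t$, depending on $\eta$, such that*

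$$
\mathbb E\sup_{0\le t\le F^N}\big\|\Phi(t)-\varphi_t\otimes|\eta(t)\rangle\big\|\le\varepsilon .
$$

*(b) For all $R\ge0$, with $C,c$ depending only on $U$ and $\rho$,*

$$
\mathbb E\sup_{0\le t\le F^N}\sum_{|x|>R}n_{c,x}(t)\le Ce^{-cR}+\varepsilon .
$$

*(c) The bath remembers its initial state:*

$$
\mathbb E\sup_{0\le t\le F^N}\max_x|n_{d,x}(t)-\eta_x|\le\varepsilon .
$$

The random error bounds in the proof depend only on $\eta$ in a window of length $O(\ln F)$. The theorem therefore extends to any distribution whose marginal on that window has bounded density with respect to the Bernoulli law. This includes conditioning on $\eta_0=0$ and, by Stirling's formula, fixing the particle number at $\lfloor\rho(2L+1)\rfloor$. These two modifications give the ensemble used in Ref. [8].

We use one probabilistic result from the literature. For a solution of

$$
\phi(x+1)+\phi(x-1)+U\eta_x\phi(x)=E\phi(x),
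$$

put $\vec\phi(x)=(\phi(x+1),\phi(x))$. Define the transfer matrix by $\vec\phi(y)=T_{[x,y]}(E)\,\vec\phi(x-1)$. It has determinant one. Let $\xi\wedge\theta=\xi_1\theta_2-\xi_2\theta_1$ and $I=[-|U|-3,|U|+3]$.

The Lyapunov exponent $\gamma=\gamma(E)$ is continuous and satisfies $\gamma\ge\gamma_0>0$ on $I$ [17]. Tsay's theorem [18], whose hypotheses are verified for this model in Ref. [17], states that for every $\delta>0$ there are $C,c$ with

$$
\mathbb P\Big(\big|\ln|\theta\wedge T_{[1,p]}(E)\xi|-p\gamma(E)\big|>\delta p\Big)\le Ce^{-cp} \tag{2}
$$

for all $p\ge1$, all $E\in I$, and all unit vectors $\xi,\theta\in\mathbb R^2$.

## III. Short times

A Jordan–Wigner transformation turns the bath into free fermions $\hat f_x$. For large $F$, their one-particle energies $\omega_j$ satisfy $|\omega_j-Fj|\le2$. Let $w_j$ be the real normalized orbitals, with $w_j(j)>0$. Then

$$
|w_j(x)|\le\Big(\frac2{F-2}\Big)^{|x-j|},\qquad |\omega_j-Fj|\le CF^{-(L-|j|)} . \tag{3}
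$$

The first bound follows by iterating $(F-2)|w_j(x)|\le|w_j(x+1)|+|w_j(x-1)|$, valid for $x\ne j$. For the second, use the Bessel function $J_{j-x}(2/F)$ as a trial vector. It solves the infinite-chain equation at energy $Fj$ and is bounded by $F^{-|x-j|}$.

Put $\hat a_j=\sum_xw_j(x)\hat f_x$ and $\hat\nu_j=\hat a_j^\dagger\hat a_j$, so that $H_d=\sum_j\omega_j\hat\nu_j$. By (3), and because $H_d$ conserves each $\hat\nu_x$,

$$
\|\hat n_{d,x}-\hat\nu_x\|\le\frac CF,\qquad
\|e^{iH_dt}\hat n_{d,x}e^{-iH_dt}-\hat n_{d,x}\|\le\frac CF\quad\text{for all }t. \tag{4}
$$

Duhamel's formula in the interaction picture of $H_d$ then gives, for every $\eta$,

$$
\big\|\Phi(t)-e^{-i(K+U\eta)t}|0\rangle\otimes|\eta(t)\rangle\big\|\le Ct/F .
$$

This justifies the frozen-bath picture of Ref. [8] for $t\ll F$. For periodic $\eta$ on the infinite chain, the Kronig–Penney operator $K+U\eta$ has absolutely continuous spectrum. The impurity then leaves every fixed interval at times $1\ll t\ll F$, so randomness is essential for part (b).

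The frozen picture cannot simply be extrapolated. In the bulk,

$$
\hat n_{d,x}=\hat\nu_x+F^{-1}(\hat a^\dagger_{x+1}\hat a_x-\hat a^\dagger_{x-1}\hat a_x+\mathrm{H.c.})+O(F^{-2}).
$$

The impurity can thus move one particle to the right, hop, and move another to the left. The resulting process $1001\to0110$ costs no tilt energy and has amplitude of order $U^2/F^4$. Longer processes appear at higher orders. All of them must be controlled.

## IV. The role of positional disorder

Let $\Lambda=[-\ell,\ell]$. For $S\subset\Lambda$, let $\eta^S$ be the pattern with the occupations in $S$ flipped. Let $h_S$ be the restriction of $K+U\eta^S$ to $\Lambda$. Denote the real orthonormal eigenvectors of $h=h_\emptyset$ by $\psi_j$ and its eigenvalues by $E_j$.

We weight each level by its overlap with the initial impurity state. This defines a probability law on pairs $(\eta,E)$:

$$
\mathbf P(\mathcal A)=\mathbb E\sum_j\psi_j(0)^2\,\mathbf 1[(\eta,E_j)\in\mathcal A].
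$$

**Proposition 1.** *For all $\ell$ and all $x\in\Lambda$, $\ \mathbb E\sum_j|\psi_j(0)\psi_j(x)|\le Ce^{-c|x|}$.*

This is a finite-volume form of known Anderson–Bernoulli localization [19,20]. We include a short proof. The new ingredient concerns the response of a level to a change of pattern.

Let $G_S$ be the inverse of $h_S-E$ with the site $0$ deleted, extended by zero at that site. Define

$$
g_S=\delta_0-G_S(\delta_1+\delta_{-1}).
$$

Then $g_S(0)=1$, and for a number $W_S$ and every vector $f$,

$$
(h_S-E)g_S=W_S\delta_0,\qquad (h_S-E)G_Sf=f-\langle g_S,f\rangle\delta_0 . \tag{5}
$$

At $E=E_j$ with $\psi_j(0)\ne0$, we have $g_\emptyset=\psi_j/\psi_j(0)$ and $W_\emptyset=0$. Thus $W_S$ measures the detuning caused by flipping $S$. Put $r(S)=\min_{s\in S}|s|$.

**Proposition 2.** *Fix $m\ge1$ and $\delta>0$, and put $\kappa=e^{\delta\ell}$. Call $(\eta,E)$ nonresonant if, for every $S\subset[-\ell/2,\ell/2]$ with $|S|\le m$, the operator $G_S$ exists and*

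$$
|G_S(x,y)|\le\kappa\,e^{-\gamma|x-y|}, \tag{6}
$$

$$
|W_S|\ge\kappa^{-1}e^{-2\gamma r(S)}\quad\text{if }S\ne\emptyset . \tag{7}
$$

*For all large $\ell$, $\ \mathbf P(\text{resonant})\le\exp(-\ell^{\,b})$, where $b=4^{-m-2}$.*

A single flip at distance $r$ shifts a level by about $\psi(r)^2\sim e^{-2\gamma r}$. Inequality (7) says that the shifts from several flips do not cancel beyond a factor $\kappa$, even when the flips lie on opposite sides of the impurity.

## V. Long times

### A. Reduction to a window

Fix $N$ and choose

$$
\ell=\lceil3(N+1)\gamma_0^{-1}\ln F\rceil,\qquad m=2N .
$$

A Jordan–Wigner transformation of the $\hat a_j$ turns the orbitals into qubits. The operator $\hat a_j^\dagger\hat a_{j'}$ acts only on the qubits from $j$ to $j'$ and flips at most two of them. Let $|S\rangle$ be the state of the qubits in $\Lambda$ with occupations $\eta^S$.

Put $\tilde f_x=\sum_{|j-x|\le N}w_j(x)\hat a_j$, let $K_\Lambda$ be the restriction of $K$ to $\Lambda$, and define

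$$
\begin{aligned}
H_0&=K_\Lambda+U\sum_{x\in\Lambda}|x\rangle\langle x|\otimes\hat\nu_x+F\sum_{j\in\Lambda}j(\hat\nu_j-\eta_j),\\
V&=FU\sum_{|x|\le\ell/3}|x\rangle\langle x|\otimes(\tilde f_x^\dagger\tilde f_x-\hat\nu_x),\\
H_{\rm out}&=\sum_{j\in\Lambda}\omega_j\eta_j+\sum_{j\notin\Lambda}\omega_j\hat\nu_j .
\end{aligned}
$$

By (3), $\|V\|\le C$. On the sector $|S\rangle$, the operator $H_0$ equals $h_S+FD_S$, where the integer $D_S=\sum_{s\in S}s(1-2\eta_s)$ is the change of dipole moment.

Let $\Psi$ be a state of the impurity and the qubits in $\Lambda$. Let $\chi$ be a state of the remaining qubits with $\|\chi\|\le1$. Then

$$
\|(H-H_0-F^{-1}V-H_{\rm out})\,\Psi\otimes\chi\|\le CF^{-N-1}\|\Psi\|+C\|\mathbf 1_{|x|>\ell/3}\Psi\| . \tag{8}
$$

Indeed, by (3), truncating $\hat f_x$ and replacing $\omega_j$ by $Fj$ in $\Lambda$ cost at most $CF^{-N-1}$. The other omitted terms are bounded and act only when the impurity is at $|x|>\ell/3$.

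### B. Perturbation series

Fix a nonresonant pair $(\eta,E)$, where $E=E_j$ and $\psi_j(0)\ne0$. Write $g=g_\emptyset$ and introduce the weighted norm

$$
\|\Psi\|_\gamma=\max_x e^{\gamma|x|}\|\Psi(x,\cdot)\| .
$$

We write $X\lesssim Y$ if $X\le\kappa^AY$ for all large $F$, with an exponent $A$ that depends only on $N$. Constants and powers of $\ell$ are thereby absorbed. By (6),

$$
\|G_Sf\|_\gamma\lesssim\|f\|_\gamma,\qquad \|g_S\|_\gamma\lesssim1 .
$$

**Lemma 1.** *Let $\Psi_0=g\otimes|\emptyset\rangle$. For $1\le k\le N$ there are real vectors $\Psi_k$ and real numbers $E^{(k)}$ solving*

$$
(H_0-E)\Psi_k=\Xi_k:=-V\Psi_{k-1}+\sum_{i=1}^kE^{(i)}\Psi_{k-i}. \tag{9}
$$

*The vector $\Psi_k$ involves only sets $S\subset[-\ell/2,\ell/2]$ with $|S|\le2k$, and $\|\Psi_k\|_\gamma+|E^{(k)}|\lesssim1$.*

*Proof.* We argue by induction on $k$. Choose $E^{(k)}$ so that $\Xi_k\perp\Psi_0$. Since $\|\Psi_0\|\ge1$, we get $|E^{(k)}|\lesssim1$ and $\|\Xi_k\|_\gamma\lesssim1$. The vector $\Xi_k$ involves only the stated sets $S$, and there are at most $\ell^C$ of them. It therefore suffices to solve (9) and bound the solution in each sector. Put $f=\Xi_k(\cdot,S)$.

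If $S=\emptyset$, then $\langle g,f\rangle=0$. By (5), $G_\emptyset f$ is a solution, and it obeys the required bound.

If $D_S\ne0$, then $|FD_S|\ge F$, while $h_S-E$ has norm at most $C$ with respect to $\|\cdot\|_\gamma$. A Neumann series gives the solution and the bound.

It remains to treat $S\ne\emptyset$ with $D_S=0$. By (5) and (7), the solution is

$$
\Psi_k(\cdot,S)=G_Sf+\frac{\langle g_S,f\rangle}{W_S}\,g_S .
$$

This completes the construction of $\Psi_k$. The denominator can be as small as $\kappa^{-1}e^{-2\gamma r}$, where $r=r(S)$. We must therefore prove the cancellation

$$
|\langle g_S,f\rangle|\lesssim e^{-2\gamma r}. \tag{10}
$$

We obtain it from the hypervirial identity [21], which says that commutators with the Hamiltonian have zero mean in an eigenstate.

Define $\sigma|S'\rangle=|S'\setminus S\rangle$ if $S'\supset S$, and $\sigma|S'\rangle=0$ otherwise. This operator acts only on the qubits in $S$. It commutes with $K_\Lambda$, and it commutes with the tilt term because $D_S=0$. Consequently $[H_0,\sigma]$ and $[V,\sigma]$ are bounded by $C$, are diagonal in the impurity position, and vanish for $|x|<r-N$. The induction hypothesis gives

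$$
|\langle\Psi_i,[H_0,\sigma]\Psi_{i'}\rangle|+|\langle\Psi_i,[V,\sigma]\Psi_{i'}\rangle|\lesssim e^{-2\gamma r}\qquad(i,i'<k). \tag{11}
$$

For real $\lambda$, put $\Psi(\lambda)=\sum_{i=0}^k\lambda^i\Psi_i$. By (9), the self-adjoint operator $H_0+\lambda V-E-\sum_{i=1}^k\lambda^iE^{(i)}$ annihilates $\Psi(\lambda)$ up to $O(\lambda^{k+1})$. Hence

$$
\langle\Psi(\lambda),[H_0+\lambda V,\sigma]\Psi(\lambda)\rangle=O(\lambda^{k+1}).
$$

In the coefficient of $\lambda^k$, only two terms contain $\Psi_k$. Using $\sigma\Psi_0=0$ and $(H_0-E)\Psi_0=0$, they are

$$
\langle\Psi_k,[H_0,\sigma]\Psi_0\rangle=0,\qquad
\langle\Psi_0,[H_0,\sigma]\Psi_k\rangle=-\langle\Psi_0,\sigma\,\Xi_k\rangle=-\langle g,f\rangle .
$$

All other terms are covered by (11). Thus $|\langle g,f\rangle|\lesssim e^{-2\gamma r}$.

Finally, $g_S-g=-G_S(h_S-h)g$, so

$$
|\langle g_S-g,f\rangle|\le|U|\sum_{s\in S}|g(s)|\,|(G_Sf)(s)|\lesssim e^{-2\gamma r}.
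$$

This proves (10) and closes the induction. ∎

### C. Time evolution

Set

$$
\Psi=\sum_{k=0}^NF^{-k}\Psi_k,\qquad \tilde E=E+\sum_{k=1}^NF^{-k}E^{(k)} .
$$

Lemma 1 and the choice of $\ell$ give

$$
\|\Psi-\Psi_0\|\lesssim F^{-1},\qquad
\|(H_0+F^{-1}V-\tilde E)\Psi\|+\|\mathbf 1_{|x|>\ell/3}\Psi\|\lesssim F^{-N-1}.
$$

By (8) and Duhamel's formula, for $0\le t\le F^N$,

$$
\big\|e^{-iHt}\,\Psi_0\otimes\chi-e^{-i\tilde Et}\,\Psi_0\otimes e^{-iH_{\rm out}t}\chi\big\|\lesssim F^{-1}. \tag{12}
$$

The exponent hidden in $\lesssim$ does not depend on $\delta$, and $\kappa\le F^{C\delta}$ with $C$ independent of $\delta$. We now fix $\delta$ so small that the left side of (12) is at most $F^{-1/2}$.

Let $\Pi$ project onto $\hat\nu_j=\eta_j$ for all $j\in\Lambda$. By (4),

$$
\|(1-\Pi)|\eta\rangle\|^2\le\sum_{j\in\Lambda}\|(\hat\nu_j-\hat n_{d,j})|\eta\rangle\|^2\le C\ell/F^2 .
$$

Moreover, $\Pi|\eta\rangle=|\emptyset\rangle\otimes\chi$ for some $\chi$, and $H_d$ coincides with $H_{\rm out}$ on the range of $\Pi$.

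Expand $\delta_0=\sum_j\psi_j(0)\psi_j$. Each nonresonant term equals $\psi_j(0)^2$ times the corresponding $g$, and these weights sum to at most one. The resonant terms together have squared norm $p_\eta$, where $\mathbb E\,p_\eta\le e^{-\ell^b}$ by Proposition 2.

Put $\tilde E_j=E_j$ for the resonant levels, and define

$$
\varphi_t=\sum_je^{-i\tilde E_jt}\psi_j(0)\psi_j .
$$

Summing (12) over the nonresonant levels gives

$$
\sup_{0\le t\le F^N}\big\|\Phi(t)-\varphi_t\otimes|\eta(t)\rangle\big\|\le F^{-1/2}+C\sqrt\ell/F+2\sqrt{p_\eta}.
$$

With $\beta=b/2$, the mean of the right side is at most $\varepsilon/3$ for large $F$. This proves part (a).

The expectation of a projection changes by at most twice the distance between two normalized states. Part (b) therefore follows from Proposition 1 and

$$
|\varphi_t(x)|^2\le|\varphi_t(x)|\le\sum_j|\psi_j(0)\psi_j(x)| .
$$

Part (c) follows from (4). ∎

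## VI. Conclusions and perspectives

We have proved that random initial positions in a strongly tilted bath localize an impurity for longer than any power of the tilt. The impurity occupies the Anderson–Bernoulli levels of the initial pattern, with slightly shifted energies. It leaves the bath essentially undisturbed, even at times far beyond the inverse amplitude $F^4/U^2$ of pair hopping. A rearrangement at distance $r$ detunes the impurity by about $e^{-2\gamma r}$, while its amplitude carries the same factor together with extra powers of $1/F$.

The theorem has limits. It does not establish localization for infinite times at fixed $F$. The threshold $F_0$ is not explicit and depends on $U$, so the simulated point $U=12$, $F=4$ of Ref. [8] is not covered. The small resonant weight is left uncontrolled, so no bound on the averaged mean square displacement follows. Deciding whether that weight eventually spreads is the natural next problem.

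## Appendix

Here we prove Propositions 1 and 2. Eliminating resonant energies by independence and by counting zeros of polynomials follows the approach of Refs. [17,22,23].

Let $M\ge e$ bound the one-step transfer matrices and their inverses at all complex energies within distance one of $I$. Let $u$ and $v$ be the solutions for $\eta$ with $u(-\ell-1)=v(\ell+1)=0$ and $u(-\ell)=v(\ell)=1$. We rescale them when convenient.

### 1. Consequences of the large deviation bound

Estimate (2) also holds for inverse transfer matrices, because $\theta\wedge T^{-1}\xi=T\theta\wedge\xi$. It holds for $\eta^S$ as well, since flipping at most $m$ sites changes probabilities by a bounded factor.

For $0\le p\le p'$,

$$
\mathbb P\big(\|T_{[1,p]}\|>e^{\gamma p+\delta p'}\big)\le Ce^{-cp'}. \tag{A1}
$$

The event is empty if $M^p\le e^{\delta p'}$. Otherwise, apply (2) to the four matrix entries.

Next, let $Q$ be a real quadratic form on $\mathbb R^2$, and let $\|Q\|$ be its maximum modulus on the unit circle. If $\xi$ is the unit vector along $T_{[1,p]}^{\pm1}\xi_0$ for a fixed $\xi_0\ne0$, then

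$$
\mathbb P\big(|Q(\xi)|<e^{-p}\|Q\|\big)\le Ce^{-cp}. \tag{A2}
$$

Indeed, diagonalizing $Q$ gives fixed unit vectors $l_1,l_2$ with $|Q(\xi)|\ge\|Q\|\,|l_1\wedge\xi|\,|l_2\wedge\xi|$. By (2) with $\delta=1/8$, each $|l_i\wedge\xi|$ is at least $e^{-p/4}/\sqrt2$, except with probability $Ce^{-cp}$.

### 2. Energies determined by one side

Put $c_1=1/(6\ln M)$. Let $e^{-\ell}\le\tau\le1$, and let $k$ be a site with $|k|\le c_1\ln(1/\tau)$. Call a random set *one-sided* if it depends only on the sites $x>k$, or only on the sites $x<k$.

**Lemma 2.** *There are $C$ and $0<\alpha\le1$ with the following properties.*

*(i) If $Z\subset\mathbb C$ is one-sided and has at most $n$ points, then $\mathbf P(\operatorname{dist}(E,Z)\le\tau)\le Cn\tau^\alpha$.*

*(ii) If $B\subset I$ is one-sided, has at most $n$ boundary points, and has mean Lebesgue measure $\mathbb E|B|\le\tau^2$, then $\mathbf P(E\in B)\le C(n+1)\tau^\alpha$.*

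*Proof.* For (i), we may assume that $\tau$ is small. By reflection and projection onto $I$, it suffices to treat one point $E_*\in I$ depending on the sites $x>k$.

Put $z=E_*+i\tau$ and $p=\lfloor c_1\ln(1/\tau)\rfloor$. At energy $z$, normalize $u,v$ so that $\xi=\vec u(k-p)$ and $\theta=\vec v(k)$ are unit vectors whose real parts have norm at least $1/\sqrt2$.

Condition on all sites outside $[k-p+1,k]$. This fixes $E_*$, $\xi$ and $\theta$. Let $T$ be the transfer matrix of that interval at energy $E_*$. By (2),

$$
|\operatorname{Re}\theta\wedge T\operatorname{Re}\xi|\ge\tfrac12e^{\gamma_0p/2},
$$

except with probability $Ce^{-cp}$.

Since $\det T=1$, there is a real rank-one matrix $T_1$ with $\|T-T_1\|\le1$. For such a matrix, $|\theta\wedge T_1\xi|\ge|\operatorname{Re}\theta\wedge T_1\operatorname{Re}\xi|$. Also, changing the energy from $E_*$ to $z$ changes $T$ by at most $p\tau M^p\le1$. The Wronskian therefore satisfies

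$$
|\vec u\wedge\vec v|\ge\tfrac12e^{\gamma_0p/2}-3\ge1 .
$$

It follows that

$$
|(h-z)^{-1}(0,0)|=\frac{|u(0)v(0)|}{|\vec u\wedge\vec v|}\le M^{3p}\le\tau^{-1/2}.
$$

The weight of the levels with $|E_j-E_*|\le\tau$ is at most $2\tau\operatorname{Im}(h-z)^{-1}(0,0)\le2\tau^{1/2}$. Adding the exceptional probability proves (i).

For (ii), Markov's inequality gives $|B|\le\tau$ except with probability $\tau$. In that case every point of $B$ is within $\tau$ of $\partial B$, and (i) applies. ∎

The sets to which we apply (ii) are defined by polynomial inequalities in $E$, so the degrees bound their numbers of boundary points. Their mean measures are estimated by integrating fixed-energy probabilities over $I$.

### 3. Proof of Proposition 1

Let $P_{[x,y]}=\det(E-h_{[x,y]})$, where $h_{[x,y]}$ is the restriction of $h$. This is the upper left entry of $T_{[x,y]}$, and it equals one for an empty interval.

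By reflection, take $x\ge1$. Put $y=\min(2x,\ell+1)$. Cramer's rule gives, for an eigenvector $\psi$,

$$
P_{[1,y-1]}\,\psi(x)=P_{[x+1,y-1]}\,\psi(0)+P_{[1,x-1]}\,\psi(y),
$$

where the last term is absent if $y=\ell+1$.

Apply (2) and (A1) with $\delta=\gamma_0/8$. At fixed energy, each coefficient present on the right has modulus less than $e^{-\gamma_0x/2}|P_{[1,y-1]}|$, except with probability $Ce^{-cx}$.

The set $B$ of energies where this fails is one-sided and has $O(x)$ boundary points. Lemma 2 gives $\mathbf P(E\in B)\le Ce^{-cx}$. By Cauchy–Schwarz,

$$
\mathbb E\sum_j|\psi_j(0)\psi_j(x)|\le\mathbf P(E\in B)^{1/2}+2e^{-\gamma_0x/2}\le Ce^{-cx}. \qquad ∎
$$

### 4. Proof of Proposition 2

Put $\ell_0=\lfloor\ell^b\rfloor$. Call an event *rare* if its $\mathbf P$-probability is at most $\ell^Ce^{-c\ell_0^2}$. There are only polynomially many sets $S$, so we may fix $S$ and discard rare events. Since $\delta$ is arbitrary, we may take $\delta<\gamma_0$ and prove the bounds with $\kappa^7$ in place of $\kappa$. On solutions and matrices, a prime refers to the pattern $\eta^S$.

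**Step 1: the Green function.** Choose a step function $\tilde\gamma$, independent of $\ell$, with $|\tilde\gamma-\gamma|\le\delta$ on $I$. By (2) and (A1), at fixed energy the inequalities

$$
|P'_{[x,y]}|\le\kappa^2e^{\tilde\gamma(y-x+1)}\quad\text{for all }[x,y]\subset[1,\ell],\qquad
|P'_{[1,\ell]}|\ge\kappa^{-2}e^{\tilde\gamma\ell}
$$

fail with probability at most $C\ell^2e^{-c\ell}$. Lemma 2(ii), with $\tau=e^{-\sqrt\ell}$, shows that their failure is rare. The same holds on the left half-line.

For $1\le x\le y\le\ell$,

$$
|G_S(x,y)|=\left|\frac{P'_{[1,x-1]}\,P'_{[y+1,\ell]}}{P'_{[1,\ell]}}\right| ,
$$

and (6) follows. With $e_1=(1,0)$, the same bounds for $\eta$ give, for $1\le r\le\ell/2$,

$$
\mathcal N:=\|T_{[1,r-1]}e_1\|\le2\kappa^3e^{\gamma r}. \tag{A3}
$$

**Step 2: choice of scale.** Let $S\ne\emptyset$ and $r=r(S)$. Put $\ell_i=\ell_0^{4^i}$ for $0\le i\le m+1$. Among the numbers $r$ and $|s|-r$ with $s\in S$, at most $m$ are nonzero. Hence one of the $m+1$ intervals $(\ell_i,\ell_{i+1}]$ contains none of them.

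Write this interval as $(a,a^4]$, and put $q=r+a$. Then $a\ge\ell_0$ and $a^4\le\ell^{1/4}$. Moreover:

- either $r\le a$ or $r>a^4$;
- the set $S$ has no site with $q<|x|\le r+a^4$.

We record two facts at fixed energy.

*Alignment.* Let $\theta,\theta'$ be the unit vectors along $\vec v(q),\vec v'(q)$. They arise by applying the same inverse transfer matrix across $[q+1,r+a^4]$. That matrix preserves wedge products. By (2), it stretches each of the two incoming vectors by at least $e^{\gamma_0a^4/4}$, except with probability $Ce^{-ca^4}$. Thus, with a suitable choice of signs,

$$
\|\theta-\theta'\|\le2e^{-\gamma_0a^4/2}. \tag{A4}
$$

The mirror statement holds for $\vec u(-q-1)$ and $\vec u'(-q-1)$.

*Nondegeneracy.* Let $\mathcal C$ be an interval of at most $4a+1$ sites that meets $S$. Let $T,T'$ be its two transfer matrices, and put

$$
Q(\xi)=T\xi\wedge T'\xi .
$$

If $\phi,\phi'$ are the solutions entering $\mathcal C$ with vector $e_1$, Green's identity gives

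$$
Q(e_1)=U\sum_{s\in S\cap\mathcal C}(\eta^S_s-\eta_s)\,\phi(s)\phi'(s).
$$

Both $\phi(s)$ and $\phi'(s)$ are monic polynomials in $E$ of degree $s-\min\mathcal C$. Hence $Q(e_1)$ has leading coefficient $\pm U$ and degree at most $8a$. At distance at least $\frac12e^{-a^2}$ from its zeros, we therefore have $\|Q\|\ge e^{-9a^3}$.

Let $\xi$ be the direction of a solution arriving at $\mathcal C$ from the left. Apply (A2) to the $a^3$ sites preceding $\mathcal C$. At such energies,

$$
|Q(\xi)|\ge e^{-10a^3}, \tag{A5}
$$

except with conditional probability $Ce^{-ca^3}$.

**Step 3: nearby flips, $r\le a$.** Take $\mathcal C=[-q,q]$. Let $\xi,\xi'$ be the unit vectors along $\vec u(-q-1),\vec u'(-q-1)$.

The set of energies where (A5) fails depends only on the sites $x\le q$. Its mean measure is at most $8ae^{-a^2}+Ce^{-ca^3}$. Since $q\le2a$, Lemma 2(ii) applies with $\tau=e^{-a^2/3}$ and $k=q+1$. Failure of (A5) is therefore rare. The same lemma shows that failure of (A4), or of its mirror version, is rare.

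By (5),

$$
W_S=U\eta^S_0-E+\frac{u'(-1)}{u'(0)}+\frac{v'(1)}{v'(0)}
=-\frac{\vec u'\wedge\vec v'}{u'(0)v'(0)} . \tag{A6}
$$

Normalize $u',v'$ by the vectors $\xi',\theta'$. The denominator is then at most $e^{Ca}$ in modulus, and the Wronskian is $T'\xi'\wedge\theta'$.

Since $E$ is an eigenvalue of $h$, we have $\theta=\pm T\xi/\|T\xi\|$. Hence

$$
|W_S|\ge e^{-Ca}|Q(\xi)|-e^{Ca-\gamma_0a^4/2}\ge e^{-Ca^3}.
$$

As $a^3=o(\ell)$, this proves (7) in the present case.

**Step 4: distant flips, $r>a^4$.** By reflection, assume $r\in S$, and take $\mathcal C=[r,q]$. Define the rational functions of energy

$$
\Delta_+=\frac{v'(1)}{v'(0)}-\frac{v(1)}{v(0)},\qquad
\Delta_-=\frac{u'(-1)}{u'(0)}-\frac{u(-1)}{u(0)} .
$$

At the eigenvalue $E$ we have $W_\emptyset=0$, so (A6) gives $W_S=\Delta_++\Delta_-$.

Let $Z$ consist of the complex zeros of $Q(e_1)$, of the polynomial $\mathcal N^2$, of $u(0)u'(0)v(0)v'(0)$, and of the numerators of $\Delta_\pm$. A numerator that vanishes identically is omitted. The set $Z$ is a union of two one-sided sets with $O(\ell)$ points. By Lemma 2(i), outside a rare event,

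$$
\operatorname{dist}(E,Z)>e^{-a^2}. \tag{A7}
$$

We next approximate $E$ by an energy that is independent of the distant sites. Put $p=\lfloor a^4/4\rfloor$. For $\lambda>0$,

$$
\psi(0)^2\,\mathbf 1\big[|\psi(x)|>\lambda|\psi(0)|\big]\le|\psi(0)\psi(x)|/\lambda .
$$

Proposition 1 thus shows that, outside a rare event, $|\psi(\pm(p+1))|\le e^{-ca^4}|\psi(0)|$. The restriction of $\psi$ to $[-p,p]$ is then an approximate eigenvector. Hence $h_{[-p,p]}$ has an eigenvalue $E_*$ with

$$
|E-E_*|\le2e^{-ca^4}. \tag{A8}
$$

Condition on the sites in $[-p,p]$, and fix any one of the $2p+1$ candidates for $E_*$. We claim that, except with probability $Ce^{-ca^3}$, the condition $\operatorname{dist}(E_*,Z)\ge\frac12e^{-a^2}$ implies

$$
|\Delta_++\Delta_-|\ge e^{-Ca^3}\big(\mathcal N^{-2}+|\Delta_+|+|\Delta_-|\big)\quad\text{at }E_* . \tag{A9}
$$

To prove the claim, write $T_{[1,r-1]}e_1=\mathcal N\xi$ and normalize $\vec v(q)=\theta$, $\vec v'(q)=\theta'$. Constancy of Wronskians gives

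$$
v(0)=\mathcal N\,T\xi\wedge\theta,\qquad
v'(0)=\mathcal N\,T'\xi\wedge\theta',\qquad
\Delta_+=\frac{T'^{-1}\theta'\wedge T^{-1}\theta}{v(0)v'(0)} .
$$

With $y=\mathcal N^2\Delta_-$, we obtain

$$
\mathcal N^2(\Delta_++\Delta_-)=\frac{\mathcal B(\theta,\theta')}{(T\xi\wedge\theta)(T'\xi\wedge\theta')}, \tag{A10}
$$

where

$$
\mathcal B(\theta,\theta')=T'^{-1}\theta'\wedge T^{-1}\theta+y\,(T\xi\wedge\theta)(T'\xi\wedge\theta').
$$

The bilinear form $\mathcal B$ depends only on the sites $x\le q$. Let $\|\mathcal B\|$ denote the norm of the quadratic form $\theta\mapsto\mathcal B(\theta,\theta)$.

Whatever the value of $y$, we have $\mathcal B(T\xi,T\xi)=Q(\xi)$. Also, the quadratic form multiplying $y$ has norm at least $\frac12\|T\xi\|\|T'\xi\|$. These two observations give

$$
\|\mathcal B\|\ge e^{-Ca}|Q(\xi)|,\qquad \|\mathcal B\|\ge e^{-Ca}|y|-e^{Ca}.
$$

The $a^3$ sites preceding $r$ lie outside $[-p,p]$, so (A5) applies despite the conditioning. Using the first bound when $|y|\le2e^{2Ca}$ and the second otherwise, we find

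$$
\|\mathcal B\|\ge e^{-Ca^3}(1+|y|).
$$

Now apply (A2) to the $a^3$ sites following $q$. It gives $|\mathcal B(\theta,\theta)|\ge e^{-a^3}\|\mathcal B\|$, except with probability $Ce^{-ca^3}$.

By (A4), replacing the second argument by $\theta'$ changes $\mathcal B$ by at most $e^{Ca-\gamma_0a^4/2}(1+|y|)$, which is negligible in comparison. The denominator in (A10) is at most $e^{Ca}$ in modulus. Therefore

$$
|\Delta_++\Delta_-|\ge e^{-Ca^3}\big(\mathcal N^{-2}+|\Delta_-|\big).
$$

Since $|\Delta_+|\le|\Delta_++\Delta_-|+|\Delta_-|$, this proves (A9). A union bound covers all candidates for $E_*$.

Finally, we return from $E_*$ to $E$. By (A7) and (A8), the segment joining them stays at distance at least $\frac12e^{-a^2}$ from $Z$. On this segment, each of $\Delta_+$, $\Delta_-$ and $\mathcal N^2$ either vanishes identically or has logarithmic derivative at most $C\ell e^{a^2}$ in modulus. Their relative changes are therefore at most $e^{-ca^4}$, far smaller than the prefactor in (A9). Together with (A3), this yields

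$$
|W_S|\ge e^{-Ca^3}\mathcal N(E)^{-2}\ge\kappa^{-7}e^{-2\gamma r}
$$

for large $\ell$. This proves (7).

The total probability of all discarded events is at most $\ell^Ce^{-c\ell_0^2}\le\exp(-\ell^b)$. ∎

## References

[1] L. D. Landau, Phys. Z. Sowjetunion **3**, 664 (1933); S. I. Pekar, Zh. Eksp. Teor. Fiz. **16**, 341 (1946).

[2] U. Gavish and Y. Castin, Phys. Rev. Lett. **95**, 020401 (2005).

[3] A. Smith, J. Knolle, D. L. Kovrizhin, and R. Moessner, Phys. Rev. Lett. **118**, 266601 (2017).

[4] E. Kogan, arXiv:0706.0629.

[5] U. Krause, T. Pellegrin, P. W. Brouwer, D. A. Abanin, and M. Filippone, Phys. Rev. Lett. **126**, 030603 (2021).

[6] P. Brighi, A. A. Michailidis, K. Kirova, D. A. Abanin, and M. Serbyn, Phys. Rev. B **105**, 224208 (2022).

[7] P. Sierant, T. Chanda, M. Lewenstein, and J. Zakrzewski, Phys. Rev. B **107**, 144201 (2023).

[8] P. R. Nicácio Falcão and J. Zakrzewski, *Nonergodic dynamics for an impurity interacting with bosons in tilted lattice*, arXiv:2306.06705.

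[9] M. S. Hasan, H.-H. Jen, and J.-S. You, arXiv:2609.33275.

[10] W. De Roeck, A. Hannani, A. Lerose, and N. Vandenbosch, arXiv:2602.23352.

[11] C. Shang, D. Kim, and T. Kuwahara, arXiv:2612.05813.

[12] D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[13] P. Sala, T. Rakovszky, R. Verresen, M. Knap, and F. Pollmann, Phys. Rev. X **10**, 011047 (2020); V. Khemani, M. Hermele, and R. Nandkishore, Phys. Rev. B **101**, 174204 (2020).

[14] W. De Roeck and F. Huveneers, Commun. Math. Phys. **332**, 1017 (2014).

[15] W. De Roeck, F. Huveneers, and O. A. Prośniak, arXiv:2308.11243.

[16] R. Mavi and J. Schenker, arXiv:1709.06621.

[17] V. Bucaj, D. Damanik, J. Fillman, V. Gerbuz, T. VandenBoom, F. Wang, and Z. Zhang, Trans. Amer. Math. Soc. **372**, 3619 (2019).

[18] J. Tsay, Taiwanese J. Math. **3**, 291 (1999); the theorem is restated in N. Rangamani, arXiv:1910.10214, Theorem 4.

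[19] R. Carmona, A. Klein, and F. Martinelli, Commun. Math. Phys. **108**, 41 (1987).

[20] L. Ge and X. Zhao, J. Spectr. Theory **10**, 887 (2020).

[21] J. O. Hirschfelder, J. Chem. Phys. **33**, 1462 (1960).

[22] J. Bourgain and W. Schlag, Commun. Math. Phys. **215**, 143 (2000).

[23] S. Jitomirskaya and X. Zhu, Commun. Math. Phys. **370**, 311 (2019).
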